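\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{constr}[theorem]{Construction}

\title{A Meyniel-type theorem for dominated pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Meyniel's Theorem, a strong digraph on $n$ vertices is Hamiltonian whenever the degrees of any two non-adjacent vertices add up to at least $2n-1$.

A pair of vertices is dominated if its members have a common in-neighbor. In 1996, Bang-Jensen, Gutin, and Li conjectured that Meyniel's condition is needed only for dominated pairs. We disprove this conjecture for every $n\geq 8$, and we determine the correct bound up to an additive error of $2$. More precisely, a strong digraph is Hamiltonian if each dominated pair of non-adjacent vertices has degree sum at least $\lfloor 5n/2\rfloor-2$, while degree sum at least $\lfloor 5n/2\rfloor-5$ is not enough.
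\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs, but two vertices may be joined in both directions. All paths and cycles are directed. A digraph is {\em strong} if each vertex can be reached from each other vertex by a path, and {\em Hamiltonian} if some cycle passes through all of its vertices. The {\em degree} $d(x)=d^+(x)+d^-(x)$ of a vertex $x$ is the number of arcs incident with it. Two distinct vertices are {\em non-adjacent} if no arc joins them in either direction.

The basic degree condition for Hamiltonicity of digraphs is due to Ghouila-Houri.

\begin{theorem}[Ghouila-Houri's Theorem~\cite{GH}]
A strong digraph on $n\geq 2$ vertices in which every vertex has degree at least $n$ is Hamiltonian.
\end{theorem}

Meyniel found a degree sum version, which also contains Ore's Theorem~\cite{Ore} for graphs.

\begin{theorem}[Meyniel's Theorem~\cite{M}]
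Let $D$ be a strong digraph on $n\geq 2$ vertices. If $d(x)+d(y)\geq 2n-1$ for all non-adjacent $x$ and $y$, then $D$ is Hamiltonian.
\end{theorem}

These theorems apply only to dense digraphs. One can reach sparse digraphs as well by testing fewer pairs. A pair $\{x,y\}$ is {\em dominated} if $x$ and $y$ have a common in-neighbor, and {\em dominating} if they have a common out-neighbor. Bang-Jensen, Huang, and Prisner~\cite{BHP} showed that a strong digraph on at least two vertices with no dominated pair of non-adjacent vertices is Hamiltonian. The next result generalizes both this fact and Ghouila-Houri's Theorem.

\begin{theorem}[Bang-Jensen, Gutin, Li~\cite{BGL}]\label{thm:BGL}
Let $D$ be a strong digraph on $n\geq 2$ vertices. If every dominated pair $\{x,y\}$ of non-adjacent vertices satisfies $d(x)+d(y)\geq 2n-1$ and $\min\{d(x),d(y)\}\geq n-1$, then $D$ is Hamiltonian.
\end{theorem}

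The same authors conjectured that the bound on the smaller degree can be dropped, which would give a generalization of Meyniel's Theorem. This problem is also Conjecture~5 in the survey of K\"uhn and Osthus~\cite{KO}.

\begin{conjecture}[Bang-Jensen, Gutin, Li~\cite{BGL}]\label{conj:BGL}
Let $D$ be a strong digraph on $n\geq 2$ vertices. If every dominated pair $\{x,y\}$ of non-adjacent vertices satisfies $d(x)+d(y)\geq 2n-1$, then $D$ is Hamiltonian.
\end{conjecture}

Bang-Jensen, Guo, and Yeo~\cite{BGY} gave evidence for the conjecture when the degree condition is imposed on the dominating non-adjacent pairs as well as the dominated ones. Under this stronger assumption, they proved that degree sum at least $2n-1$ yields a spanning collection of disjoint cycles, and that degree sum at least $5n/2-4$ yields a Hamiltonian cycle. For dominated pairs alone, the best bound we know of is $3n-5$ for $n\geq 4$. It follows from Theorem~\ref{thm:BGL}, since a vertex with a non-neighbor has degree at most $2n-4$. Further work on conditions of this kind can be found in~\cite{BG,DK,LZ,WW,ZWH}.

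We first show that Conjecture~\ref{conj:BGL} is false. A standard extremal example for Meyniel's Theorem (see~\cite{BG}) is, up to reversing all arcs, a complete digraph with two extra vertices that have the same unique out-neighbor. We modify it by giving these two vertices disjoint in-neighborhoods.

\begin{constr}\label{const1}
Let $m\geq 3$ and $n\geq 2m+2$. Take disjoint sets $A_1,A_2,Z,\{y_1,y_2\}$ with $|A_1|=|A_2|=m$ and $|Z|=n-2m-2$, and fix $w\in A_1$. The digraph $D_{n,m}$ on their union has the following arcs:
\begin{itemize}
\item all arcs inside $A_1\cup A_2$ and all arcs inside $Z$;
\item all arcs from $A_i$ to $y_i$, for $i=1,2$;
\item all arcs from $A_1\cup A_2\cup\{y_1,y_2\}$ to $Z$;
\item all arcs from $Z\cup\{y_1,y_2\}$ to $w$.
\end{itemize}
\end{constr}

Every vertex other than $w$ sends an arc to $w$ and can be reached from $w$, so $D_{n,m}$ is strong. In $D_{n,m}-w$, a path starting at $y_i$ stays inside $\{y_i\}\cup Z$. Hence no path of $D_{n,m}-w$ contains both $y_1$ and $y_2$, and $D_{n,m}$ is not Hamiltonian. The pair $\{y_1,y_2\}$ is not dominated. Every other non-adjacent pair has the form $\{y_i,v\}$ with $v\in A_{3-i}-\{w\}$, and then
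\begin{equation}\label{eq:degrees}
d(y_i)=m+|Z|+1=n-m-1,\qquad d(v)=2(2m-1)+1+|Z|=n+2m-3.
\end{equation}
The sum of these degrees is $2n+m-4$. Taking $m=\lfloor n/2\rfloor-1$ proves the following.

\begin{theorem}\label{thm:lower}
For every $n\geq 8$ there is a strong non-Hamiltonian digraph on $n$ vertices in which every dominated pair of non-adjacent vertices has degree sum $\lfloor 5n/2\rfloor-5\geq 2n-1$. In particular, Conjecture~\ref{conj:BGL} fails for every $n\geq 8$.
\end{theorem}

{\bf Remark 1:} For $m=3$ the degrees in~\eqref{eq:degrees} are $n-4$ and $n+3$. So the bound $n-1$ in Theorem~\ref{thm:BGL} cannot even be lowered to $n-4$.

\medskip
Our main result is that the conjecture becomes true for all $n$ once the coefficient $2$ is replaced by $5/2$.

\begin{theorem}\label{mainthm}
Let $D$ be a strong digraph on $n\geq 2$ vertices. If every dominated pair $\{x,y\}$ of non-adjacent vertices satisfies
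\[d(x)+d(y)\geq \frac{5(n-1)}{2},\]
then $D$ is Hamiltonian.
\end{theorem}

For $n\geq 8$, let $\tau(n)$ be the least integer that makes Conjecture~\ref{conj:BGL} true when put in place of $2n-1$. Since $\lceil 5(n-1)/2\rceil=\lfloor 5n/2\rfloor-2$, Theorems~\ref{thm:lower} and~\ref{mainthm} give
\begin{equation}\label{eq:tau}
\left\lfloor \frac{5n}{2}\right\rfloor-4\leq \tau(n)\leq \left\lfloor \frac{5n}{2}\right\rfloor-2.
\end{equation}
We do not determine which of these three values is correct.

\subsection{Proof idea and outline}

Our argument resembles the counting scheme that Li, Lu, and Luo~\cite{LLL} used for an Ore-type theorem on Berge cycles. They fix a maximal cycle and a vertex $u$ outside it, and study the vertices that follow the neighbors of $u$. A pair of such vertices with large degree sum forces many edges of the cycle to play a special role. They call these edges {\em bridges}. They obtain further pairs by moving along the cycle past vertices of large degree, which can be removed and later put back. In the end there are more bridges than the cycle has room for.

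In~\cite{LLL} there are many pairs, and each bridge may serve several of them. Here we use just two pairs. Each has about $n/2$ bridges or more, and the point is to choose the pairs so that they share no bridge. The first pair is $\{s,u\}$, where $s$ follows an in-neighbor of $u$ on a maximal cycle. To find the second, we start at $s$ and move consecutive pieces of the cycle to other places, always taking the longest piece available, until we reach a vertex $z$ that cannot be moved. We then let $x$ be the successor of the {\em last} in-neighbor of $z$. The greedy rule controls the out-neighbors of $z$, and the choice of $x$ allows a crossing argument at all other in-neighbors of $z$ on the resulting path.

Two of our tools are classical. Choosing an ear that skips as few vertices as possible, and Lemma~\ref{lem:insert} below, go back to the proof of Meyniel's Theorem by Bondy and Thomassen~\cite{BT}. Inserting a path piece by piece is the multi-insertion technique, which was used to prove Theorem~\ref{thm:BGL} (see~\cite{BG,BGL}).

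In Section~2 we construct the two pairs and collect their properties in Lemma~\ref{lem:main}. In Section~3 we define our bridges and count them.

\section{Notations and lemmas}

We write $x\to y$ if $xy$ is an arc, and $x\not\to y$ otherwise. For a path $P$ and a vertex $x$, let $d_P^-(x)$ and $d_P^+(x)$ be the numbers of in-neighbors and out-neighbors of $x$ on $P$, and let $d_P(x)=d_P^-(x)+d_P^+(x)$.

Let $F$ be a path from $x$ to $y$ that is vertex-disjoint from $P$. We allow $F$ to be a single vertex. We say that $F$ can be {\em inserted} into an arc $vv'$ of $P$ if $v\to x$ and $y\to v'$. Replacing $vv'$ by $v,F,v'$ then gives a path with the same ends as $P$. If $P$ has such an arc, we say that $F$ can be inserted into $P$.

\begin{lemma}\label{lem:insert}
If $d_P^-(x)+d_P^+(y)\geq |V(P)|+2$, then $F$ can be inserted into $P$.
\end{lemma}
\begin{proof}
Otherwise, for each of the $|V(P)|-1$ arcs $vv'$ of $P$, at most one of the arcs $vx$ and $yv'$ is present. The only other arcs that can be counted go from the last vertex of $P$ to $x$ and from $y$ to the first vertex of $P$. The total is at most $|V(P)|+1$.
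\end{proof}

Until the end of Section~3, let $D$ be a counterexample to Theorem~\ref{mainthm}. Fix a cycle $C$ that is {\em maximal}, meaning that $V(C)$ is not a proper subset of the vertex set of any cycle. The set $R=V(D)-V(C)$ is nonempty.

\begin{definition}
An {\bf ear} is a sequence $a,U,b$, where $U$ is a path with at least one vertex in $D[R]$, the vertex $a\in V(C)$ sends an arc to the first vertex of $U$, and the vertex $b\in V(C)$ receives an arc from the last vertex of $U$. If $a\neq b$, the {\bf gap} of the ear is the set of internal vertices of the path from $a$ to $b$ along $C$. If $a=b$, the gap is $V(C)-\{a\}$.
\end{definition}

Since $D$ is strong, it has an ear. Choose an ear $a,U,b$ with a smallest gap, and write $U=u_1,\ldots,u_k$. The gap is nonempty because $C$ is maximal. Let $Q=q_1,\ldots,q_g$ be the subpath of $C$ formed by the gap. Let $P=C-V(Q)$, which is a path from $b$ to $a$, and let $p=|V(P)|$. Set
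\[u=u_1\qquad\mbox{and}\qquad s=q_1.\]
Thus $a\to u$, $a\to s$, and $q_g\to b$.

\begin{claim}\label{cla:ear}
The following hold for every $q\in V(Q)$.
\begin{enumerate}[\normalfont(a)]
\item No arc joins $q$ and a vertex of $U$.
\item There is no $r\in R$ with $u\to r\to q$ or $q\to r\to u$.
\item For every $v\notin V(P)$, there are at most two arcs between $v$ and $\{q,u\}$.
\end{enumerate}
\end{claim}
\begin{proof}
An ear from $a$ to $q$, or from $q$ to $b$, would have a gap smaller than $V(Q)$. If $u_i\to q$, then $a,u_1,\ldots,u_i,q$ is such an ear. If $q\to u_i$, then $q,u_i,\ldots,u_k,b$ is one. This proves (a). A vertex $r$ as in (b) is outside $U$ by (a), so it gives the ear $a,u,r,q$ or the ear $q,r,U,b$. This proves (b). Part (c) follows from (a) if $v\in V(Q)$, and from (b) if $v\in R$.
\end{proof}

In particular, $\{s,u\}$ is a dominated pair of non-adjacent vertices. This is our first pair.

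\begin{claim}\label{cla:big}
If $q_j$ and $u$ have a common in-neighbor, then the path $q_1,\ldots,q_j$ can be inserted into $P$.
\end{claim}
\begin{proof}
By the maximality of $C$, the vertex $u$ cannot be inserted into $P$. So $d_P(u)\leq p+1$ by Lemma~\ref{lem:insert}. Let $q\in\{q_1,q_j\}$. Then $\{q,u\}$ is a dominated pair of non-adjacent vertices, and Claim~\ref{cla:ear}(c) gives
\[\frac{5(n-1)}{2}\leq d(q)+d(u)\leq d_P(q)+(p+1)+2(n-p-2).\]
Hence $d_P(q)\geq p+(n+1)/2$. Each of $d_P^-(q)$ and $d_P^+(q)$ is at most $p$, so each is at least $(n+1)/2$. Therefore
\[d_P^-(q_1)+d_P^+(q_j)\geq n+1\geq p+2,\]
and Lemma~\ref{lem:insert} applies.
\end{proof}

We now move vertices from $Q$ into $P$ greedily. Start with $P_0=P$ and $\ell_0=0$. Before step $i$ we have a path $P_{i-1}$ from $b$ to $a$ with $V(P_{i-1})\cap V(Q)=\{q_j: j\leq \ell_{i-1}\}$.

\begin{definition}
A {\bf candidate} at step $i$ is a path of $D$ that can be inserted into $P_{i-1}$ and has one of the forms
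\[q_{\ell_{i-1}+1},\ldots,q_j\qquad\mbox{or}\qquad q_{\ell_{i-1}+1},\ldots,q_j,r,\]
where $\ell_{i-1}<j\leq g$ and $r\in R-V(P_{i-1})$. In the second case, $r$ is the {\bf tip} of the candidate.
\end{definition}

If there is no candidate, we stop. Otherwise we choose a candidate with $j$ as large as possible and call it the {\em $i$th block}. We insert it into an arc of $P_{i-1}$ to obtain $P_i$, and we set $\ell_i=j$. By Claim~\ref{cla:big} with $j=1$, at least one step is performed. The same claim and the choice of the first block show that
\begin{equation}\label{eq:far}
\mbox{if $j>\ell_1$, then $q_j$ and $u$ have no common in-neighbor.}
\end{equation}

Let $P^*$ be the final path and let $\ell$ be the final value of $\ell_i$. The vertices of $P^*$ are those of $P$ (in their original order), the vertices $q_1,\ldots,q_\ell$, and the tips of the blocks. For $v\in V(P^*)-\{a\}$, let $v^+$ be the successor of $v$ on $P^*$.

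Every tip has an in-neighbor in $Q$, so $P^*$ is disjoint from $U$ by Claim~\ref{cla:ear}(a). If $\ell=g$, then $P^*$ and $U$ form a cycle containing $V(C)\cup\{u\}$, which is impossible. Hence $1\leq \ell<g$, and we may set
\[z=q_{\ell+1}.\]
The vertex $z$ has an in-neighbor on $P^*$, namely $q_\ell$. Let $c$ be the last in-neighbor of $z$ along $P^*$. Since $a\to u$, we have $a\not\to z$ by~\eqref{eq:far}. So $c\neq a$, and we may set
\[x=c^+.\]
We have $x\not\to z$ by the choice of $c$. Also $z\not\to x$, since otherwise the single vertex $z$ would be a candidate after the last step. Thus $\{x,z\}$ is a pair of non-adjacent vertices with the common in-neighbor $c$. This is our second pair. Note that $x$ may be equal to $s$ or to $a$.

\begin{lemma}\label{lem:main}
The following hold for every $v\in V(P^*)-\{a\}$.
\begin{enumerate}[\normalfont(a)]
\item If $v\to u$, then $v\not\to z$, $v\in V(P)$, and $v^+\in V(P)\cup\{s\}$.
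\item Neither $u$ nor $z$ can be inserted into the arc $vv^+$.
\item If $z\to v^+$ and $v^+\notin V(Q)$, then $v\in V(P)$ and $v\not\to s$.
\item If $v\neq c$, $v\to z$, and $u\to v^+$, then $v\not\to x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose $v\to u$. Then $v\not\to z$ by~\eqref{eq:far}. By Claim~\ref{cla:ear}(a) and (b), $v$ is neither in $Q$ nor a tip, so $v\in V(P)$. No vertex of $P$ lies between two vertices of the same block on $P^*$. Hence $v^+$ either belongs to $P$ or is the first vertex $q_j$ of a block. In the latter case $v$ is a common in-neighbor of $q_j$ and $u$. By~\eqref{eq:far} this block is the first one, so $v^+=s$.

For (b), the vertex $z$ cannot be inserted because the procedure has stopped. Suppose $v\to u\to v^+$. Since $u\not\to s$, part (a) shows that $v$ and $v^+$ both belong to $P$. Then $vv^+$ is an arc of $P$, and so of $C$. Inserting $u$ into it contradicts the maximality of $C$.

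For (c), suppose $z\to v^+$ and $v^+\notin V(Q)$. If $v^+$ is the tip of the $i$th block, then the path
\[q_{\ell_{i-1}+1},\ldots,q_\ell,z,v^+\]
has the same ends as that block and is disjoint from $P_{i-1}$. So it was a candidate at step $i$, which is impossible because $\ell+1>\ell_i$. Thus $v^+\in V(P)-\{b\}$. Let $v'$ be the predecessor of $v^+$ on $P$. If the $i$th block was inserted into the arc $v'v^+$ for some $i$, then $q_{\ell_{i-1}+1},\ldots,q_\ell,z$ could have been inserted there instead, which is impossible for the same reason. So $v'v^+$ is still an arc of $P^*$, and $v=v'\in V(P)$. Finally, if $v\to s$, then $q_1,\ldots,q_\ell,z$ could have been inserted into $vv^+$ at the first step. Hence $v\not\to s$.

For (d), note that $v$ precedes $c$ on $P^*$, since $c$ is the last in-neighbor of $z$. So $P^*$ splits into three nonempty subpaths: one from $b$ to $v$, one from $v^+$ to $c$, and one from $x$ to $a$. If $v\to x$, they can be joined into the cycle
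\[b,\ldots,v,\;\; x,\ldots,a,\;\; u,\;\; v^+,\ldots,c,\;\; q_{\ell+1},\ldots,q_g,\;\; b.\]
This cycle contains $V(C)\cup\{u\}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

Extend the successor map by setting $a^+=b$, and $v^+=v$ for all $v\notin V(P^*)$. Then $v\mapsto v^+$ is a permutation of $V(D)$. For vertices $y$ and $v$, let $\omega_y(v)\in\{0,1,2\}$ count how many of the two statements $v\to y$ and $y\to v^+$ are true. Every arc incident with $y$ is counted once, so
\[\sum_{v\in V(D)}\omega_y(v)=d(y).\]
Let $\omega(v)=\omega_s(v)+\omega_u(v)+\omega_x(v)+\omega_z(v)$. The degree condition for the pairs $\{s,u\}$ and $\{x,z\}$ gives
\begin{equation}\label{eq:total}
\sum_{v\in V(D)}\omega(v)\geq 5n-5.
\end{equation}

\begin{definition}
Let $\{y,y'\}$ be one of the pairs $\{s,u\}$ and $\{x,z\}$. A vertex $v\neq a$ is a {\bf bridge} of this pair if $\omega_y(v)+\omega_{y'}(v)\geq 3$.
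\end{definition}

A bridge $v$ on $P^*$ stands for the arc $vv^+$. By Lemma~\ref{lem:main}(b),
\begin{equation}\label{eq:one}
\omega_u(v)\leq 1\quad\mbox{and}\quad \omega_z(v)\leq 1\qquad\mbox{for all $v\in V(P^*)-\{a\}$.}
\end{equation}
We first examine the case when both bounds are attained.

\begin{claim}\label{cla:both}
Let $v\in V(P^*)-\{a\}$ satisfy $\omega_u(v)=\omega_z(v)=1$. Then one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item $v\to z$ and $\omega_x(v)\leq 1$;
\item $v\in V(P)$ and $\omega_s(v)\leq 1$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose first that $v\to z$. By Lemma~\ref{lem:main}(a) we have $v\not\to u$, so $u\to v^+$. If $v\neq c$, then $v\not\to x$ by Lemma~\ref{lem:main}(d). If $v=c$, then $v^+=x$, and $x\not\to v^+$ because $D$ has no loops. In both cases (i) holds.

Otherwise $z\to v^+$. If $v^+\notin V(Q)$, then (ii) follows from Lemma~\ref{lem:main}(c). If $v^+\in V(Q)$, then $u\not\to v^+$ by Claim~\ref{cla:ear}(a), so $v\to u$. Lemma~\ref{lem:main}(a) now gives $v\in V(P)$ and $v^+=s$. Hence $s\not\to v^+$, and (ii) holds.
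\end{proof}

\begin{claim}\label{cla:bridges}
Let $v\neq a$. Then $\omega_s(v)+\omega_u(v)\leq 3$ and $\omega_x(v)+\omega_z(v)\leq 3$, and $v$ is a bridge of at most one of the two pairs. In particular, $\omega(v)\leq 5$.
\end{claim}
\begin{proof}
Let $v\in V(P^*)$. The two inequalities follow from~\eqref{eq:one}. If $v$ were a bridge of both pairs, then $\omega_u(v)=\omega_z(v)=1$ and $\omega_s(v)=\omega_x(v)=2$, contrary to Claim~\ref{cla:both}.

Now let $v\notin V(P^*)$, so that $\omega_y(v)$ is the number of arcs between $v$ and $y$. By Claim~\ref{cla:ear}(c), $\omega_s(v)+\omega_u(v)\leq 2$. It remains to rule out $\omega_x(v)+\omega_z(v)=4$. In that case $z\to v\to x$. If $v\in R$, then the path $z,v$ can be inserted into the arc $cx$. Otherwise $v=q_j$ for some $j>\ell+1$, and the path $q_{\ell+1},\ldots,q_j$ can be inserted into $cx$. Either path would be a candidate after the last step, a contradiction.
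\end{proof}

Next we bound $\omega$ at the vertex $a$ and at the members of the two pairs.

\begin{claim}\label{cla:special}
The following hold.
\begin{enumerate}[\normalfont(a)]
\item $\omega(a)\leq 7$. If $x=a$, then $\omega(a)\leq 6$.
\item $\omega(u)\leq 2$ and $\omega(z)\leq 2$. If $x=s$, then $\omega(u)=\omega(z)=0$.
\item $\omega(s)\leq 4$.
\item If $x\neq a$, then $\omega(x)\leq 4$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) holds because $a\not\to z$, and because $a\not\to x$ when $x=a$.

The vertices $u$ and $z$ are outside $P^*$, and the pairs $\{s,u\}$, $\{u,z\}$, and $\{x,z\}$ are all non-adjacent. So $\omega(u)$ is the number of arcs between $u$ and $x$, and $\omega(z)$ is the number of arcs between $z$ and $s$. This proves (b).

For (c), note that $s\in V(P^*)-\{a\}$, and that $\omega_s(s)\leq 1$ since $D$ has no loops. If $\omega(s)\geq 5$, then~\eqref{eq:one} forces $\omega_u(s)=\omega_z(s)=1$ and $\omega_x(s)=2$. As $s\notin V(P)$, neither conclusion of Claim~\ref{cla:both} holds for $v=s$, a contradiction.

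For (d), we similarly have $\omega_x(x)\leq 1$. If $\omega(x)\geq 5$, then $\omega_u(x)=\omega_z(x)=1$ and $\omega_s(x)=2$. As $x\not\to z$, neither conclusion of Claim~\ref{cla:both} holds for $v=x$, a contradiction.
\end{proof}

We now add up the weights. The vertices $a,u,z,s$ are distinct, and $x\notin\{u,z\}$. We use Claim~\ref{cla:special} for the vertices that it covers and Claim~\ref{cla:bridges} for the others. This gives
\[
\sum_{v\in V(D)}\omega(v)\leq
\begin{cases}
7+2+2+4+4+5(n-5)=5n-6 & \mbox{if } x\notin\{a,s\},\\
6+2+2+4+5(n-4)=5n-6 & \mbox{if } x=a,\\
7+0+0+4+5(n-4)=5n-9 & \mbox{if } x=s.
\end{cases}
\]
Each case contradicts~\eqref{eq:total}. Hence Theorem~\ref{mainthm} has no counterexample.
\qed

\section{Concluding remarks}

We expect that Construction~\ref{const1} is optimal, so that the lower bound in~\eqref{eq:tau} is the true value of $\tau(n)$. In that construction $y_1$ and $y_2$ have a common out-neighbor. It is therefore not a counterexample to the weaker conjecture from~\cite{BGL}, in which degree sum at least $2n-1$ is required of both dominated and dominating non-adjacent pairs. We do not decide that conjecture here.

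The hypothesis of Conjecture~\ref{conj:BGL} does not even force a cycle through almost all vertices. Take $t\geq 1$, $m=t+2$, and $Z=\emptyset$ in Construction~\ref{const1}. Replace each $y_i$ by a complete digraph $Y_i$ on $t$ vertices, with all arcs from $A_i$ to $Y_i$ and from $Y_i$ to $w$. Now $n=4t+4$, and every dominated pair of non-adjacent vertices has degree sum $(3t+1)+(5t+6)=2n-1$. A cycle meeting both $Y_1$ and $Y_2$ would enter $w$ twice, so every cycle has at most $n-t=3n/4+1$ vertices.

No fixed connectivity assumption saves the conjecture either. Recall that a digraph on more than $k$ vertices is {\em $k$-strong} if it remains strong after the deletion of any set of fewer than $k$ vertices.

\begin{constr}\label{const2}
Let $k\geq 1$ and $m\geq k+2$. Partition the vertices of a complete digraph into sets $A_0,\ldots,A_k$ of size $m$, and let $W$ be any set of $k$ of these vertices. Add new vertices $y_0,\ldots,y_k$, where $y_i$ has in-neighborhood $A_i$ and out-neighborhood $W$.
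\end{constr}

This digraph is $k$-strong and has $n=(k+1)(m+1)$ vertices. It is not Hamiltonian, since the $k+1$ new vertices have only $k$ out-neighbors in total. Each dominated pair of non-adjacent vertices consists of some $y_i$ and an old vertex outside $W$, so its degree sum is
\[(m+k)+2(n-k-2)+1=\left(2+\frac{1}{k+1}\right)n-k-4\geq 2n-1.\]

\begin{question}
For each $k$, is there a constant $c_k$ with the following property? If every dominated pair of non-adjacent vertices in a $k$-strong digraph on $n$ vertices has degree sum at least $\left(2+\frac{1}{k+1}\right)n+c_k$, then the digraph is Hamiltonian.
\end{question}

Theorem~\ref{mainthm} answers this for $k=1$. Finally, the degrees in~\eqref{eq:degrees} satisfy $2d(y_i)+d(v)=3n-5$ for every $m$. This suggests a weighted condition, which would contain both Theorem~\ref{thm:BGL} and Theorem~\ref{mainthm}.

\begin{question}
Let $D$ be a strong digraph on $n\geq 2$ vertices in which every dominated pair $\{x,y\}$ of non-adjacent vertices satisfies
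\[d(x)+d(y)+\min\{d(x),d(y)\}\geq 3n-2.\]
Must $D$ be Hamiltonian?
\end{question}

\end{document}
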